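\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\RR}{\mathscr{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
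\newcommand{\ep}{\epsilon}
\newcommand{\dbar}{\bar\partial}

\title[Apparent singularities on varying Riemann surfaces]{Apparent singularities of higher order equations\\ on varying Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a surface of genus $g$ with $m$ punctures and negative Euler characteristic. For almost every $\rho\colon\pi_1(S)\to\SL_n(\C)$, we find the least number of apparent singularities of a Fuchsian equation of order $n$ with projective monodromy $\rho$, when the complex structure of $S$ is free to vary. It is $(n-2)\bigl((n+2)(g-1)+m(n+1)/2\bigr)$, rounded up to a multiple of $n$ if $S$ is closed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Riemann surface of finite type, and let $\rho\colon\pi_1(X)\to\SL_n(\C)$ be a representation, where $n\geq2$. A \emph{$\rho$-curve} on $X$ is a $\rho$-equivariant holomorphic map $f\colon\widetilde X\to\C P^{n-1}$ whose image lies in no hyperplane, and which lifts near each puncture to an equivariant $\C^n$-valued function of moderate growth. The coordinates of a nowhere vanishing local lift of $f$ form a basis of solutions of a linear differential equation of order $n$. This equation is singular exactly at the zeros of the Wronskian, which are called \emph{apparent singularities}. Let $w(f)$ be their number on $X$, counted with multiplicity; it does not depend on the lifts. For $n=2$, a $\rho$-curve with $w(f)=0$ is the developing map of a projective structure. On a punctured sphere, $\rho$-curves correspond to classical Fuchsian equations with monodromy $\rho$.

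Let $S$ be an oriented surface of genus $g$ with $m\ge0$ punctures, where $2g-2+m>0$. Let $\T$ and $\M$ be its Teichm\"uller space and moduli space, and let $\RR=\Hom(\pi_1(S),\SL_n(\C))$. Given $\rho\in\RR$, we ask how small $w(f)$ can be when both $X\in\T$ and the $\rho$-curve $f$ are allowed to vary.

The question goes back to Poincar\'e \cite{Poincare}, who saw by counting constants that apparent singularities are in general unavoidable when $n\geq3$ (see also \cite{Hejhal}). Such a count suggests the answer
\[
W=(n-2)\Bigl((n+2)(g-1)+\frac{m(n+1)}{2}\Bigr).
\]
If $S$ is closed, then $w(f)$ is always divisible by $n$ (\S\ref{s:exponents}). Accordingly, let $W^*=W$ if $m>0$, and let $W^*$ be the least multiple of $n$ with $W^*\geq W$ if $m=0$. The monodromy map is transcendental, so a count of constants does not show that its image is large.

For $n=2$ we have $W=0$, and the problem is solved. Gallo, Kapovich and Marden \cite{GKM} proved that every non-elementary $\SL_2(\C)$-representation of a closed surface group is the holonomy of a projective structure, and punctured surfaces are treated in \cite{Gupta, FaracoGupta, Nascimento}.

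For $n\geq3$, the upper bounds known to us are proved with $X$ fixed. Ohtsuki \cite{Ohtsuki} obtained $W+4g-3+m$ for $m>0$; his equations have the prescribed linear monodromy, which accounts for $g$ of these singularities. For $m=0$, the theorem of Mukai and Sakai on maximal subbundles \cite{MukaiSakai} gives $W+3g-3+(n-1)$. To our knowledge it has been open whether each of the $3g-3+m$ moduli of $X$ can be traded for one apparent singularity. Our main result is that this can be done, and that one can do no better.

\begin{theorem}\label{t:main}
For almost every $\rho\in\RR$, the minimum of $w(f)$ over all $X\in\T$ and all $\rho$-curves $f$ on $X$ is $W^*$. More precisely:
\begin{enumerate}
\item For every $\rho$ in an open subset of $\RR$ of full measure, there are Riemann surfaces that carry a $\rho$-curve with $w(f)\leq W^*$, and they form a Zariski dense subset of $\M$.
\item For almost every $\rho$, no Riemann surface carries a $\rho$-curve with $w(f)<W^*$.
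\end{enumerate}
\end{theorem}

Here the variety $\RR$ is irreducible, and ``almost every'' refers to the Lebesgue measure class on its smooth locus.

For closed surfaces, $\rho$-curves with $\rho$ irreducible are the holomorphic line subbundles of the flat bundle. Thus the theorem says how far an isomonodromic deformation can move towards instability.

\begin{corollary}\label{c:subbundle}
Let $S$ be closed. For almost every $\rho\in\RR$, the largest degree of a holomorphic line subbundle of the flat bundle of $\rho$, over all $X\in\T$, is
\[
\Bigl\lfloor \frac{(4-n)(g-1)}{n}\Bigr\rfloor .
\]
\end{corollary}

For instance, a generic flat $\SL_3(\C)$-bundle in genus at least four is unstable for some complex structure. This complements \cite{LandesmanLitt}, which studies semistability at a general point of $\T$.

Neither half of Theorem \ref{t:main} holds for every irreducible $\rho$. The monodromy of an equation without apparent singularities violates (2) when $n\geq3$. When $S$ is closed and $n\leq4$, an irreducible unitary representation violates (1), since its bundle is always stable. We do not determine the exceptional representations, and for $n\geq 3$ we do not prove density in the classical topology of $\M$.

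\medskip
Part (1) is proved by a version of \emph{grafting}. Let $N$ be a multiloop that cuts $S$ into pairs of pants, and regard each of these as a thrice-punctured sphere $P$. Let $\RR_N$ be the set of representations that are irreducible on every $P$ and have distinct eigenvalues at every end of every $P$. A choice of logarithms of these eigenvalues, called \emph{exponents}, gives a vector bundle $E_P$ on each sphere. We call the choice \emph{admissible} if, along each loop of $N$, the exponents follow a straight line in $\C$ as closely as they can (Definition \ref{d:admissible}). We call $E_P$ \emph{normal} if it has no first cohomology and has a section that is generic at the ends (Definition \ref{d:normal}). Then we can insert long cylinders along $N$, with integer weights.

\begin{theorem}\label{t:graft}
Let $\rho\in\RR_N$. Suppose that the exponents are admissible and that every $E_P$ is normal. Then, for all sufficiently large integer weights $M=(M_\gamma)$ on the loops $\gamma$ of $N$, there is a surface $X_M\in\T$ that carries a $\rho$-curve $f$ with
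\[
w(f)\leq W+\sum_P\bigl(\chi(E_P)-1\bigr).
\]
It is obtained by plumbing with parameters $q_\gamma$ such that $\log|q_\gamma|=-c_\gamma M_\gamma+O(1)$, where the constants $c_\gamma>0$ do not depend on $M$.
\end{theorem}

For almost every $\rho$, the hypotheses can be met with $\sum_P(\chi(E_P)-1)=W^*-W$ (Proposition \ref{p:choice}). They are open conditions on $\rho$, and the surfaces $X_M$ are Zariski dense in $\M$ (Lemma \ref{l:zariski}). This proves Theorem \ref{t:main}(1). Part (2) is proved in \S\ref{s:sections} by a deformation argument.

The strategy comes from Baba and Gupta \cite{BabaGupta}. They showed that the projective structures with a given non-elementary liftable holonomy on a closed surface are dense in moduli space. They keep the surface unchanged outside a flat part, and enlarge the flat part by integer weights so that the holonomy is preserved. The integers are chosen within a bounded distance of a real ray, and the large flat part absorbs the bounded error. In their setting the ray consists of measured laminations, and the error costs a small quasiconformal distortion. In ours the ray is spanned by the logarithms of the moduli of the eigenvalues along a loop, and the integers are shifts of the exponents. Two of the $n$ exponents can be matched exactly. Each of the other $n-2$ leaves an error, which the cylinder absorbs at the cost of one apparent singularity. This explains the value of $W$, for
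\[
W=(2g-2+m)\,\frac{(n-1)(n-2)}2+(3g-3+m)(n-2),
\]
where the first term is the cost of the pants and the second is that of the cylinders.

The use of pants with loxodromic boundary goes back to \cite{GKM}, and our way of sewing sections along annuli is the one familiar from Riemann--Hilbert problems (see e.g.\ \cite{GavrylenkoLisovyy}). The proof of part (2) extends the fact that the monodromy map is an immersion on equations without apparent singularities \cite{Sanders}. Among recent work, \cite{LinMarkovic} varies the complex structure to realize discrete faithful representations on the trivial bundle of rank two, and \cite{DDX, DFT} study the geometry of spaces of equations with apparent singularities.

\medskip
\noindent\textbf{Outline of the proof of Theorem \ref{t:graft}.}
We start with a section of each $E_P$ and try to match these sections across the cylinders. The length and twist of a cylinder, together with a scalar gluing constant, give two complex parameters. We use them to match two of the $n$ coordinates; the weight $M_\gamma$ is a choice of logarithm in this matching. By admissibility, the other $n-2$ coordinates decouple as the cylinder becomes long. By normality, the small remaining errors can be corrected (\S\ref{s:proof}).

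\section{Preliminaries}

\subsection{Exponents and Wronskians}\label{s:exponents}
Let $Y$ be a Riemann surface of genus $h$ with $k$ punctures. Let $\overline Y=Y\cup D$ be its compactification, and let $K$ be the canonical bundle of $\overline Y$. Let $\rho\colon\pi_1(Y)\to\SL_n(\C)$ be irreducible, with $n$ distinct eigenvalues at each puncture. We regard sections of the flat bundle as equivariant functions $F\colon\widetilde Y\to\C^n$.

Let $z$ be a local coordinate at $p\in D$, and expand $F$ in an eigenbasis of the local monodromy. When $\log z$ increases by $2\pi i$, the coordinate $F_j$ is multiplied by an eigenvalue $\mu_{p,j}$. A \emph{system of exponents} $\theta$ is a choice of numbers $\theta_{p,j}$ with $e^{2\pi i\theta_{p,j}}=\mu_{p,j}$. The sum $|\theta_p|=\sum_j\theta_{p,j}$ is an integer.

Let $E(\theta)$ be the holomorphic bundle on $\overline Y$ whose sections near $p$ are the functions with
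\[
F_j=z^{\theta_{p,j}}\phi_{p,j}(z),\qquad \phi_{p,j}\text{ holomorphic at }0.
\]
The numbers $\phi_{p,j}(0)$ are the \emph{leading coefficients} of the section. The flat connection $\nabla$ has logarithmic poles on $E(\theta)$, and
\[
\deg E(\theta)=-\sum_{p\in D}|\theta_p|.
\]
We write $\chi=h^0-h^1$, and we write $W_Y$ for the number $W$ with $(h,k)$ in place of $(g,m)$.

\begin{lemma}\label{l:wronskian}
Let $\LL$ be a line bundle on $\overline Y$. A nonzero section $s$ of $E(\theta)\otimes\LL$ defines a $\rho$-curve $f$ with
\[
w(f)\leq W_Y+\chi(E(\theta)\otimes\LL)+4h-4+k .
\]
Conversely, every $\rho$-curve is defined by some $(\theta,\LL,s)$ for which equality holds.
\end{lemma}

\begin{proof}
The span of the image of $f$ is $\rho$-invariant, so it is the whole space. Hence the Wronskian $s\wedge\nabla s\wedge\dots\wedge\nabla^{n-1}s$ is a nonzero section of
\[
\det E(\theta)\otimes\LL^n\otimes K(D)^{n(n-1)/2}.
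\]
By Riemann--Roch, the degree of this line bundle is
\[
\chi+n^2(h-1)+\tfrac12kn(n-1)=W_Y+\chi+4h-4+k .
\]
The zeros of the Wronskian include the apparent singularities of $f$, with multiplicity. This gives the inequality.

Conversely, a $\rho$-curve is a line subbundle of the flat bundle on $Y$. Near a puncture it has a generator whose coordinates are powers of $z$ times nonzero meromorphic functions. Choose $\theta$ so that all the leading coefficients of these generators are nonzero. The subbundle then extends to a subbundle $\LL^{-1}\subset E(\theta)$, which gives a nowhere vanishing section $s$. At a puncture $p$, the Wronskian is the product of the leading coefficients and the Vandermonde determinant of the $\theta_{p,j}$, so it is not zero. Thus equality holds.
\end{proof}

In particular, if $Y$ is closed, a line subbundle of degree $-d$ has
\begin{equation}\label{e:closed}
w(f)=nd+n(n-1)(h-1).
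\end{equation}
This number is divisible by $n$. Formula \eqref{e:closed} also shows that Corollary \ref{c:subbundle} follows from Theorem \ref{t:main}.

\subsection{Pants decompositions}
Fix the multiloop $N$. It has $3g-3+m$ loops and cuts $S$ into $2g-2+m$ pairs of pants. Each end of a pair of pants is either a puncture of $S$ or a side of a loop of $N$.

The variety $\RR$ is irreducible. This is clear if $m>0$, and it is proved in \cite{RBC} if $m=0$. The subset $\RR_N$ is Zariski open. It is not empty, since it contains the $(n-1)$-st symmetric power of a convex cocompact Fuchsian representation. Hence it has full measure. At every $\rho\in\RR_N$ the variety is smooth, and its tangent space is the space of cocycles with values in the flat bundle $\ad$ of traceless endomorphisms \cite{Goldman}.

\begin{lemma}\label{l:submersion}
The eigenvalues along the loops of $N$ and around the punctures of $S$ define, locally, a submersion from $\RR_N$ to a product of copies of the diagonal torus of $\SL_n(\C)$.
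\end{lemma}

\begin{proof}
Replace $S$ and the pants by compact surfaces with boundary, and let $\Gamma=N\cup\partial S$. Since the eigenvalues are distinct, the differential of our map is given by the restriction $H^1(S,\ad)\to H^1(\Gamma,\ad)$. Its cokernel embeds in
\[
H^2(S,\Gamma;\ad)=\bigoplus_P H^2(P,\partial P;\ad)\cong\bigoplus_PH^0(P,\ad)^*,
\]
which vanishes because $\rho$ is irreducible on every $P$.
\end{proof}

Give each $P$ the structure of a thrice-punctured sphere, with compactification $\overline P$. Fix one of them, $P_1$, and a point $x_0\in P_1$. If $m>0$, choose $P_1$ so that one of its ends is a puncture of $S$. Given a system of exponents on each $P$ and an integer $d$, we set
\[
E_{P_1}=E(\theta)\otimes\OO(dx_0),\qquad E_P=E(\theta)\quad\text{for }P\neq P_1.
\]

\begin{definition}\label{d:normal}
The bundle $E_P$ is \emph{normal} if $H^1(\overline P,E_P)=0$ and $E_P$ has a section all of whose leading coefficients are nonzero.
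\end{definition}

\subsection{Plumbing and admissible exponents}\label{s:plumbing}
At each end $p$, choose a coordinate $z_p$ so that the discs $\{|z_p|<2\}$ are disjoint and miss $x_0$. Let $\gamma$ be a loop of $N$, with sides $p$ and $p'$; these may belong to the same pair of pants. We write $z=z_p$ and $z'=z_{p'}$, and in general a prime refers to the side $p'$.

Given $L=L_\gamma\in\C$ with $\Re L<0$, put $q=e^L$. Remove the closed discs of radius $|q|$ at $p$ and $p'$, and identify the annuli $\{|q|<|z|<1\}$ and $\{|q|<|z'|<1\}$ by $zz'=q$. Doing this for every loop, we obtain a Riemann surface $X(L)$, where $L$ now stands for the tuple $(L_\gamma)$. We mark one of these surfaces by $S$, compatibly with the pants decomposition, and mark the others by continuity in $L$.

On the first marked surface, choose a flat eigenbasis $v_1,\dots,v_n$ for $\rho$ over the universal cover of each annulus. This gives matching eigenbases at $p$ and $p'$, with eigenvalues $\mu_j$ and $\mu_j^{-1}$. They are defined over half-planes with coordinates $u=\log z$ and $u'=\log z'$, where the branches are chosen so that $u+u'=L$. For any other value of $L$, glue the flat bundles of the pants by identifying $v_j$ at $u$ with $v_j$ at $u'=L-u$. Since the flat frames do not change, the resulting flat bundle on $X(L)$ has monodromy $\rho$ for every $L$.

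\begin{definition}\label{d:admissible}
Let $\theta_j$ and $\theta_j'$ be exponents at the two sides of $\gamma$. They are \emph{admissible} if, for some numbering of the eigenvalues, the following hold.
\begin{enumerate}
\item We have $|\mu_1|>|\mu_2|$.
\item For each $j\geq3$, we have $0<\ep_j<1$, where
\[
\ep_j=\theta_j-\theta_1-r_j(\theta_2-\theta_1),\qquad r_j=\frac{\log|\mu_j/\mu_1|}{\log|\mu_2/\mu_1|}.
\]
\item We have $\theta_j'=-\theta_j$ for $j=1,2$, and $\theta'_j=1-\theta_j$ for $j\geq3$.
\end{enumerate}
\end{definition}

Note that $\ep_j$ is real, because $\log|\mu_j|=-2\pi\Im\theta_j$. Condition (2) says that $\theta_j$ is the first point of $\theta_j+\Z$ to the right of the line through $\theta_1$ and $\theta_2$. Condition (3) gives
\begin{equation}\label{e:sides}
|\theta_p|+|\theta_{p'}|=n-2.
\end{equation}

Admissibility and normality persist under small deformations of $\rho$, with the exponents varying continuously. Indeed, (1) and (2) are strict inequalities. The vanishing of $H^1$ is an open condition, and under it sections extend to nearby bundles.

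\begin{lemma}\label{l:zariski}
Let $c_\gamma>0$. Suppose that for all sufficiently large integer weights $M$ we are given a plumbed surface with $\log|q_\gamma|=-c_\gamma M_\gamma+O(1)$. Then these surfaces are Zariski dense in $\M$.
\end{lemma}

\begin{proof}
Number the loops $1,\dots,e$. The parameters $q_1,\dots,q_e$ are orbifold coordinates at a maximally degenerate point of the Deligne--Mumford compactification (see \cite{HubbardKoch}). Near that point, a proper subvariety of $\M$ lies in the zero set of a nonzero convergent power series $G(q)$.

Let $M_1\to\infty$ and $M_{l+1}/M_l\to\infty$ for all $l$. Write
\[
G=q_e^{\beta}\bigl(G_1(q_1,\dots,q_{e-1})+O(q_e)\bigr),\qquad G_1\neq0 .
\]
Here $q_e$ is eventually smaller than any given monomial in the other variables. By induction on $e$, the series $G$ is asymptotic to one of its nonzero terms. So it does not vanish at all of the given surfaces.
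\end{proof}

\section{Generic representations}

\subsection{Sections of the extended bundles}\label{s:sections}
The next proposition has two uses. Applied to $S$ it gives the lower bound, and applied to the pants it gives normality.

\begin{proposition}\label{p:generic}
Let $Y$ be either $S$ or one of the pairs of pants, with genus $h$ and $k$ ends. For almost every $\rho\in\RR_N$ the following holds. For every complex structure on $Y$, every system of exponents $\theta$ and every line bundle $\LL$, if $E(\theta)\otimes\LL$ has a nonzero section, then
\begin{equation}\label{e:bound}
\chi(E(\theta)\otimes\LL)\geq-(4h-4+k).
\end{equation}
\end{proposition}

\begin{proof}
Dividing a section by its zeros lowers $\chi$. So it suffices to consider nowhere vanishing sections $s$.

Work over an open set $B\subset\RR_N$ on which the exponents can be chosen holomorphically. There are countably many such choices, and countably many values of $\deg\LL$. For each of them, the quadruples consisting of $\rho\in B$, a marked complex structure on $Y$, a line bundle $\LL$ and a nowhere vanishing section $s$ are covered by countably many complex analytic spaces. This is because the sections of a holomorphic family of bundles are, locally in the parameters, the kernel of a holomorphic matrix. Stratifying, we cover these quadruples by countably many connected complex manifolds $Z$. By Sard's theorem, it suffices to prove \eqref{e:bound} on each $Z$ for which $Z\to B$ is a submersion at some point.

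Shrink $Z$ so that $Z\to B$ is a submersion. Fixing the eigenvalues at the ends of $Y$ cuts out a submanifold $B_0\subset B$, by Lemma \ref{l:submersion}. Choose $B_0$ so that its preimage $Z_0\subset Z$ is not empty. Choose a point of $Z_0$ near which the map to the Teichm\"uller space of $Y$ has constant rank, and let $Z_1$ be the fiber of this map through that point. Then the image $V$ of the tangent space of $Z_1$ in $T_\rho B_0$ satisfies
\begin{equation}\label{e:codim}
\operatorname{codim}V\leq 3h-3+k.
\end{equation}

At the chosen point, put $E=E(\theta)$, let $\ell\subset E$ be the line bundle spanned by $s$, and let $Q=E/\ell$. Put
\[
H=H^0(\overline Y,\Hom(Q,\ell)\otimes K).
\]
We regard $\varphi\in H$ as a holomorphic $1$-form on $\overline Y$ with values in the traceless endomorphisms of $E$.

A vector $v\in T_\rho B_0$ gives a class in $H^1(Y,\ad)$ that vanishes at the ends. So it is represented by a closed form $\eta$ with compact support in $Y$. Every closed form with compact support arises in this way, since it extends by zero to $S$. Define
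\[
\langle v,\varphi\rangle=\int_Y\tr(\eta\wedge\varphi).
\]
Two choices of $\eta$ differ by $\nabla\xi$, where $\xi$ is flat, and hence constant and diagonal, near each puncture. Since $\tr(\xi\varphi)$ has no residues, the pairing is well defined. We bound its rank from both sides.

\smallskip
\emph{The pairing vanishes on $V\times H$.} Along a path in $Z_1$, the complex structure and the exponents are constant. We may identify the smooth bundles so that the connection is $\nabla+t\eta+O(t^2)$ and does not change near the punctures. Let the Dolbeault operator of $\LL$ be $\dbar+t\beta+O(t^2)$. Differentiating the holomorphy of $s$ gives
\[
\dbar\dot s+\eta^{0,1}s+\beta s=0 .
\]
Write $\varphi=s\otimes\psi$, where $\psi$ is a holomorphic section of $(E\otimes\LL)^*\otimes K$ with $\psi(s)=0$. Apply $\psi$ to this equation and integrate over $\overline Y$. By Stokes' theorem, $\langle v,\varphi\rangle=0$.

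\smallskip
\emph{The space $H_0$ of those $\varphi$ that pair trivially with $T_\rho B_0$ embeds in $H^0(\Hom(\ell,Q))$.} Let $\varphi\in H_0$. By Poincar\'e duality, $\varphi=\nabla\xi$ for a section $\xi$ of $\ad$ over $Y$. This section is holomorphic because $\varphi$ has type $(1,0)$, and it is unique because $\rho$ is irreducible. Near a puncture, in the frame $z^{\theta_j}v_j$, we have
\[
z\,\frac{d\xi_{jl}}{dz}+(\theta_j-\theta_l)\,\xi_{jl}=z\,\varphi_{jl}.
\]
As $\theta_j-\theta_l\notin\Z$ for $j\neq l$, the Laurent series of $\xi_{jl}$ has no negative terms. So $\xi$ extends to a section of $\End E$. Restricting $\xi$ to $\ell$ and projecting to $Q$, we get a linear map $H_0\to H^0(\Hom(\ell,Q))$.

Suppose that $\varphi$ lies in its kernel, so that $\xi(\ell)\subset\ell$. Work in a flat frame on a disc where the Wronskian does not vanish, and let $F$ generate $\ell$. Write $F^{(j)}$ for the derivatives of $F$, and put $U_j=\operatorname{span}(F,\dots,F^{(j)})$ and $U_{-1}=0$. Then $U_{n-1}=\C^n$. We have $\xi F=\lambda F$ and $\varphi F^{(j)}=\lambda_jF$ for some functions $\lambda$ and $\lambda_j$, with $\lambda_0=0$. Since $d\xi/dz=\varphi$,
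\begin{equation}\label{e:recursion}
\xi F^{(j+1)}=\frac{d}{dz}\bigl(\xi F^{(j)}\bigr)-\lambda_jF .
\end{equation}
By induction, $\xi F^{(j)}\equiv\lambda F^{(j)}$ modulo $U_{j-1}$. Hence $n\lambda=\tr\xi=0$.

If $\varphi\neq0$, let $r$ be the least index with $\lambda_r\not\equiv0$, so that $1\leq r\leq n-1$. Then \eqref{e:recursion} gives $\xi F^{(j)}=0$ for $j\leq r$, and
\[
\xi F^{(j)}\equiv-\lambda_rF^{(j-r-1)}\pmod{U_{j-r-2}}\qquad\text{for } r<j\leq n.
\]
The cases $j\leq n-1$ show that the image of $\xi$ lies in $U_{n-r-2}$. The case $j=n$ shows that it does not. This contradiction proves that the map is injective.

\smallskip
By Serre duality, $\dim H=h^1(\Hom(\ell,Q))$. So the rank of the pairing is at least $-\chi(\Hom(\ell,Q))$. By \eqref{e:codim}, it is at most $3h-3+k$. Since
\[
\chi(\Hom(\ell,Q))=\chi(E\otimes\LL)-(1-h),
\]
we obtain \eqref{e:bound}.
\end{proof}

Take $Y=S$. With Lemma \ref{l:wronskian}, the proposition shows that for almost every $\rho$, every $\rho$-curve has $w(f)\geq W$. If $S$ is closed, then $w(f)\geq W^*$ by \eqref{e:closed}. This proves Theorem \ref{t:main}(2).

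\begin{corollary}\label{c:normal}
For almost every $\rho\in\RR_N$, and for all exponents and all $d$, every bundle $E_P$ with $\chi(E_P)\geq1$ is normal.
\end{corollary}

\begin{proof}
By Proposition \ref{p:generic} with $(h,k)=(0,3)$, each of these bundles with $\chi\leq0$ has no sections. Raising the exponent $\theta_{p,j}$ by one gives the subsheaf on which $\phi_{p,j}(0)$ vanishes. This lowers $\chi$ by one, and lowers $h^0$ by at most one. By induction, $h^0=\chi$ and $h^1=0$ whenever $\chi\geq0$.

If $\chi(E_P)\geq1$, it follows that each leading coefficient vanishes only on a hyperplane of $H^0(E_P)$. Take a section outside these finitely many hyperplanes.
\end{proof}

\subsection{Approximating rays by exponents}
The imaginary parts of the exponents along a loop are determined by $\rho$, while their real parts can be changed by integers. Admissibility asks that, modulo constant vectors, the vector of real parts lie within a bounded distance of a multiple of the vector of imaginary parts. We also need to prescribe the sum of the exponents.

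\begin{lemma}\label{l:approx}
Let $\gamma$ be a loop of $N$ with sides $p$ and $p'$. Suppose that $|\mu_1|>|\mu_2|$, and that $1,r_3,\dots,r_n$ are linearly independent over $\Q$. Then for every integer $t$ there are admissible exponents along $\gamma$ with $|\theta_p|=t$.
\end{lemma}

\begin{proof}
Start with any exponents $\theta^0_j$ at $p$, and let $\ep_j^0$ be the corresponding real numbers of Definition \ref{d:admissible}. For integers $\nu,\kappa,l_3,\dots,l_n$, put
\[
\theta_1=\theta_1^0+\nu,\qquad\theta_2=\theta_2^0+\nu+\kappa,\qquad\theta_j=\theta_j^0+\nu+nl_j\quad(j\geq3).
\]
Then
\[
\ep_j=\ep_j^0+nl_j-r_j\kappa,\qquad|\theta_p|=|\theta^0_p|+\kappa+n\Bigl(\nu+\sum_{j\geq3}l_j\Bigr).
\]
Let $\kappa$ run through the residue class of $t-|\theta_p^0|$ modulo $n$. By Kronecker's theorem, the points $(r_j\kappa)_{j\geq3}$ are dense in $(\R/n\Z)^{n-2}$. So we can choose $\kappa$ and the $l_j$ with $0<\ep_j<1$ for all $j\geq3$. Then choose $\nu$ so that $|\theta_p|=t$, and define $\theta_j'$ by condition (3).
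\end{proof}

\begin{proposition}\label{p:choice}
For almost every $\rho\in\RR_N$, there are an integer $d$ and exponents, admissible along every loop of $N$, such that every $E_P$ is normal and
\[
\sum_P\bigl(\chi(E_P)-1\bigr)=W^*-W.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{l:submersion}, the $n-1$ numbers $\log|\mu_j/\mu_1|$ along a loop are part of a system of real local coordinates on $\RR_N$. So almost every $\rho$ satisfies the hypothesis of Lemma \ref{l:approx} along every loop, after numbering the eigenvalues suitably. We may also assume the conclusion of Corollary \ref{c:normal}. It then suffices to arrange that
\[
\chi(E_{P_1})=1+W^*-W,\qquad\chi(E_P)=1\quad\text{for }P\neq P_1.
\]

Put $t_p=|\theta_p|$. Then $\chi(E_P)=n-\sum_{p}t_p$, where $p$ runs over the three ends of $P$, with an extra term $nd$ when $P=P_1$. By Lemma \ref{l:approx}, the integers $t_p$ can be prescribed freely, subject to \eqref{e:sides}.

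Take a spanning tree of the dual graph of $N$, rooted at $P_1$. Choose the $t_p$ arbitrarily at the punctures of $S$ and along the loops outside the tree. Working from the leaves to the root, choose the remaining $t_p$ so that $\chi(E_P)=1$ for $P\neq P_1$.

If $m>0$, take $d=0$ and adjust $t_p$ at a puncture of $S$ belonging to $P_1$. This gives $\chi(E_{P_1})=1$. If $m=0$, then \eqref{e:sides} gives
\[
\sum_P\bigl(\chi(E_P)-1\bigr)=nd-(n-4)(g-1).
\]
Since $W=(n^2-4)(g-1)\equiv(n-4)(g-1)$ modulo $n$, and $n$ divides $W^*$, there is an integer $d$ for which this equals $W^*-W$.
\end{proof}

\section{The proof of Theorem \ref{t:graft}}\label{s:proof}

Let $\rho\in\RR_N$, and assume that the exponents are admissible and that every $E_P$ is normal. On each $\overline P$, fix a section of $E_P$ with nonzero leading coefficients. At each side $p$ of a loop, write $s_{p,j}(z)$ for its coefficient functions $\phi_{p,j}(z)$.

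Besides the plumbing parameter $L_\gamma$, we use a number $b_\gamma\in\C$ for each loop. Glue the trivial line bundles on the pants by the constants $e^{b_\gamma}$, and tensor the result with $\OO(dx_0)$. This gives a line bundle $\LL$ of degree $d$ on the compactification of $X(L)$. Let $E$ be the flat bundle of $\rho$ on $X(L)$, extended by the chosen exponents at the punctures of $S$.

A section of $E\otimes\LL$ is a collection of sections of the $E_P$, defined outside the removed discs, such that
\[
F_j(u)=e^{b}F_j'(L-u)
\]
along each loop. Put $a_j=e^{b-\theta_jL}$. By condition (3) of Definition \ref{d:admissible}, this matching condition reads
\begin{equation}\label{e:match}
\begin{aligned}
\phi_j(z)&=a_j\,\phi_j'(z')&&\text{for }j=1,2,\\
\phi_j(z)&=a_j\,z'\,\phi_j'(z')&&\text{for }j\geq3,
\end{aligned}
\end{equation}
where $zz'=q$ and $|q|<|z|<1$. Recall that primes refer to the side $p'$; there are no derivatives in this section.

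Suppose that \eqref{e:match} has a nonzero solution. Let $\sigma$ be the sum of the $|\theta_p|$ over the punctures of $S$. By Riemann--Roch and \eqref{e:sides},
\begin{align*}
\chi(E\otimes\LL)&=nd-\sigma-n(g-1),\\
\sum_P\chi(E_P)&=nd-\sigma+n(2g-2+m)-(n-2)(3g-3+m).
\end{align*}
Hence $\chi(E\otimes\LL)=\sum_P\chi(E_P)-2(3g-3+m)$. Lemma \ref{l:wronskian} then gives a $\rho$-curve with
\[
w(f)\leq W+\sum_P\chi(E_P)-(2g-2+m),
\]
which is the required bound. So it remains to solve \eqref{e:match}. If $N$ is empty there is nothing to solve. Otherwise we proceed in three steps.

\begin{enumerate}
\item[\textit{Step 1}.] We choose $L$ and $b$ so that $a_1$ and $a_2$ take prescribed values. Admissibility then forces $1\ll|a_j|\ll|q|^{-1}$ for $j\geq3$.
\item[\textit{Step 2}.] We use normality to solve \eqref{e:match}, except for two constant terms on each cylinder.
\item[\textit{Step 3}.] We adjust $a_1$ and $a_2$ so that these two terms vanish.
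\end{enumerate}

\subsection{Step 1: Grafting along the multiloop}
For each loop $\gamma$ and $j=1,2$, fix a logarithm $\alpha_{\gamma,j}^*$ of $s_{p,j}(0)/s_{p',j}(0)$. Let $\Delta\subset\C^{2(3g-3+m)}$ be the closed polydisc of radius one centered at $\alpha^*$. Given $\alpha\in\Delta$ and integer weights $M$, define, for each loop,
\begin{equation}\label{e:L}
L=\frac{\alpha_2-\alpha_1+2\pi iM}{\theta_1-\theta_2},\qquad b=\alpha_1+\theta_1L .
\end{equation}
Then $a_1=e^{\alpha_1}$ and $a_2=e^{\alpha_2}$. When $n=2$, the developing map on the cylinder is close to a multiple of $e^{(\theta_1-\theta_2)u}$, and increasing $M$ by one gives it one more full turn. This is the usual $2\pi$-grafting along $\gamma$.

Since $|\mu_1|>|\mu_2|$, we have $\Im(\theta_1-\theta_2)<0$. Therefore
\begin{equation}\label{e:length}
\log|q|=\Re L=-cM+O(1),\qquad c=\frac{2\pi\,\Im(\theta_2-\theta_1)}{|\theta_1-\theta_2|^2}>0 .
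\end{equation}
Here and below, the implied constants are independent of $M$ and of $\alpha\in\Delta$.

For $j\geq3$, substitute $\theta_j=\theta_1+r_j(\theta_2-\theta_1)+\ep_j$. This gives
\[
b-\theta_jL=\alpha_1+r_j(\alpha_2-\alpha_1+2\pi iM)-\ep_jL .
\]
As $r_j$ is real, the term $2\pi ir_jM$ does not contribute to the real part. Hence
\begin{equation}\label{e:small}
|a_j^{-1}|=O(|q|^{\ep_j}),\qquad|a_jq|=O(|q|^{1-\ep_j}).
\end{equation}
Both quantities tend to zero as $M\to\infty$, because $0<\ep_j<1$.

\subsection{Step 2: Matching the sections along the cylinders}
We use two Banach spaces of tuples with the supremum norm, indexed by the sides $p$ of the loops and by $j=1,\dots,n$. The space $\mathcal X$ consists of tuples $x=(x_{p,j})$ of bounded holomorphic functions on $\{|z|<1\}$. The space $\mathcal Y$ consists of tuples $y=(y_{p,j})$ of bounded holomorphic functions on $\{|z|>1/2\}$ that vanish at infinity. Our fixed sections define an element $s=(s_{p,j})$ of $\mathcal X$.

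\begin{lemma}\label{l:cousin}
There is a bounded linear map $A\colon\mathcal Y\to\mathcal X$ with the following property. For every $y\in\mathcal Y$, there are holomorphic sections of the bundles $E_P$, defined outside the discs $\{|z_p|\leq1/2\}$ at the sides of the loops, such that
\[
\phi_{p,j}=(s+Ay)_{p,j}+y_{p,j}\qquad\text{on }\{1/2<|z_p|<1\}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be a smooth cutoff function that equals $1$ on each disc $\{|z_p|\leq5/4\}$ and is supported in the discs $\{|z_p|<2\}$. Then $\tau y$ is a smooth section of $E_P$ outside the discs of radius $1/2$. The form $\dbar(\tau y)$ extends by zero to a smooth form on $\overline P$.

Since $H^1(\overline P,E_P)=0$, there is a smooth section $\zeta$ of $E_P$ with $\dbar\zeta=\dbar(\tau y)$. Take the one orthogonal to $H^0(E_P)$. It is linear in $y$, and the elliptic estimate for $\dbar$ gives $\sup|\zeta|\leq C\|y\|$. It is holomorphic on each unit disc, and we let $Ay$ be the restriction of $-\zeta$ to these discs. The required sections are obtained by adding $\tau y-\zeta$ to the fixed sections.
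\end{proof}

The map $A$ depends only on the pants, and not on $M$ or $\alpha$. Next we define a linear map $B\colon\mathcal X\to\mathcal Y$ that carries a function across each cylinder. Assume that $M$ is large enough that all $|q_\gamma|<1/4$. Given $x$, define $y=Bx$ on the two sides of each loop as follows. For $j=1,2$,
\[
y_j(z)=a_j\bigl(x_j'(q/z)-x_j'(0)\bigr),\qquad y_j'(z')=a_j^{-1}\bigl(x_j(q/z')-x_j(0)\bigr).
\]
For $j\geq3$,
\[
y_j(z)=\frac{a_jq}{z}\,x_j'(q/z),\qquad y_j'(z')=\frac{1}{a_jz'}\,x_j(q/z').
\]
By the Schwarz lemma, the first two functions are $O(|q|\,\|x\|)$ outside the disc of radius $1/2$. The last two are controlled by \eqref{e:small}. Thus $\|B\|\to0$ as $\min_\gamma M_\gamma\to\infty$, uniformly for $\alpha\in\Delta$. For fixed $M$, the operator $B$ is norm continuous in $\alpha$.

For large weights we can therefore set
\[
x=(1-AB)^{-1}s,\qquad y=Bx,
\]
so that $x=s+Ay$. Then $x$ depends continuously on $\alpha$, and
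\begin{equation}\label{e:limit}
x\longrightarrow s\quad\text{as }\min_\gamma M_\gamma\to\infty,\text{ uniformly for }\alpha\in\Delta .
\end{equation}

Lemma \ref{l:cousin} gives sections of the $E_P$ with $\phi=x+y$ on the annuli $\{1/2<|z_p|<1\}$. By the formulas for $B$, each $y_{p,j}$ extends holomorphically to $\{|z|>|q|\}$. So these sections extend over the whole annuli $\{|q|<|z_p|<1\}$.

We compare them on a cylinder, where $zz'=q$. For $j\geq3$,
\[
\phi_j(z)=x_j(z)+a_jz'x_j'(z')=a_jz'\phi_j'(z'),
\]
so \eqref{e:match} holds exactly. For $j=1,2$,
\begin{equation}\label{e:constant}
\phi_j(z)-a_j\phi_j'(z')=x_j(0)-a_jx_j'(0).
\end{equation}

\subsection{Step 3: Matching the constant terms}
All the numbers $s_{p,j}(0)$ are nonzero. By \eqref{e:limit}, for sufficiently large weights we can define a continuous map $\Psi\colon\Delta\to\Delta$ by
\[
\Psi(\alpha)_{\gamma,j}=\log\frac{x_{p,j}(0)}{x_{p',j}(0)}\qquad(j=1,2),
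\]
using the branch of the logarithm close to $\alpha^*_{\gamma,j}$. By Brouwer's theorem, $\Psi$ has a fixed point $\alpha$.

At this point $a_j=e^{\alpha_j}=x_j(0)/x_j'(0)$ for $j=1,2$ on every loop. So the right side of \eqref{e:constant} vanishes, and \eqref{e:match} holds for all $j$. The resulting section of $E\otimes\LL$ is nonzero, since the constant term of the Laurent series of $\phi_{p,1}$ is $x_{p,1}(0)\neq0$.

Let $X_M=X(L)$, where $L$ is given by \eqref{e:L} at the fixed point. It carries the required $\rho$-curve, and \eqref{e:length} is the asserted estimate for its plumbing parameters. This completes the proof of Theorem \ref{t:graft}, and with it the proof of Theorem \ref{t:main}. \qed

\end{document}
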